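\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\In}{\operatorname{In}}

\title[The Ferrers bound in all dimensions]
{The Ferrers bound in all dimensions,\\ with the optimal gap}
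\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Ho's Ferrers bound from bipartite graphs to pure balanced simplicial
complexes: The product of the tree numbers of the color-selected subcomplexes
is at most the product of the degrees of the ridges. We determine all cases of
equality, and the optimal factor by which every other complex falls short. For
bipartite graphs with parts of size $m$ and $n$, this improves the Ferrers
bound by the factor $1-(m-1)^{-2}(n-1)^{-2}$ whenever that bound is not
attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_r$ be disjoint sets of sizes $n_1,\dots,n_r\ge1$; the elements
of $V_i$ are the vertices of \emph{color}~$i$. For
$C\subseteq[r]=\{1,\dots,r\}$ put $V_C=\prod_{i\in C}V_i$, and identify a tuple
with the set of its entries. A nonempty set $S\subseteq V_{[r]}$ is the set of
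facets of a simplicial complex $\Delta$, called a \emph{pure balanced complex}.
The faces with all colors in $C$ form a subcomplex $\Delta_C$, whose set of
facets $S_C$ is the projection of $S$ to $V_C$. A \emph{ridge} is a face $\rho$
with $r-1$ vertices. We write $i(\rho)$ for the color that it misses, and we set
\[
N(\rho)=\{v:\rho\cup\{v\}\in S\},\qquad \deg(\rho)=|N(\rho)|,\qquad
D(\Delta)=\prod_{\text{ridges }\rho}\deg(\rho).
\]

Homology is reduced, with integer coefficients unless indicated. A
\emph{spanning tree} of a $d$-dimensional complex $\Gamma$ is a subcomplex $T$
containing all faces of dimension less than $d$, such that $H_d(T)=0$ and
$H_{d-1}(T)$ is finite. The \emph{tree number} of $\Gamma$ is
\begin{equation}\label{eq:tau}
\tau(\Gamma)=\sum_T\mu(T)^2,\qquad
\mu(T)=\frac{|H_{d-1}(T)|}{|H_{d-1}(\Gamma)|},
\end{equation}
where $T$ ranges over the spanning trees. Each $\mu(T)$ is a positive integer,
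so $\tau(\Gamma)$ is at least the number of spanning trees. If
$H_{d-1}(\Gamma)=0$, it is Kalai's weighted count~\cite{Kalai}. For $d=1$ it is
the ordinary number of spanning trees, and for $d=0$ it is the number of
vertices. We put $\tau(\Delta_\emptyset)=1$.

A \emph{cube} is a set $B=B_1\times\dots\times B_r$ with $B_i\subseteq V_i$ and
$|B_i|\in\{1,2\}$. Its set of \emph{directions} is $\dir B=\{i:|B_i|=2\}$, and
its \emph{antipodal map} changes the coordinate in every direction. We call $B$
an \emph{obstruction} if $S\cap B$ is invariant under the antipodal map and is
neither $\emptyset$ nor $B$. Borrowing a term of Lawrence~\cite{Lawrence}, we
call $S$ and $\Delta$ \emph{totally asymmetric} if there is no obstruction.

\begin{theorem}\label{thm:main}
Every pure balanced complex $\Delta$ with $r$ colors satisfies
\begin{equation}\label{eq:main}
\prod_{C\subseteq[r]}\tau(\Delta_C)\le D(\Delta),
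\end{equation}
with equality if and only if $\Delta$ is totally asymmetric. If $B$ is an
obstruction, then
\begin{equation}\label{eq:gap}
\prod_{C\subseteq[r]}\tau(\Delta_C)\le
\Bigl(1-\prod_{i\in\dir B}\frac1{(n_i-1)^2}\Bigr)D(\Delta).
\end{equation}
For all $r\ge2$ and $n_1,\dots,n_r\ge2$, the bound~\eqref{eq:gap} is attained,
with $\dir B=[r]$, when $S$ is obtained from $V_{[r]}$ by deleting two disjoint
facets.
\end{theorem}

For $r=2$ the complex is a bipartite graph, its ridges are its vertices, and an
obstruction is an induced pair of disjoint edges. A connected bipartite graph
has no obstruction exactly when the neighborhoods in each part are nested, that
is, when it is a \emph{Ferrers graph}. Thus inequality~\eqref{eq:main} and its
equality case become Ho's theorem~\cite{Ho}, and inequality~\eqref{eq:gap}
sharpens that theorem as follows.

\begin{corollary}\label{cor:graphs}
If a connected bipartite graph $G$ with parts of sizes $m,n\ge1$ is not a
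Ferrers graph, then
\[
\tau(G)\le\Bigl(1-\frac1{(m-1)^2(n-1)^2}\Bigr)\frac1{mn}\prod_{v\in V(G)}\deg(v).
\]
The graph $K_{m,n}$ with two disjoint edges deleted attains this bound.
\end{corollary}

Let $\Sigma$ be the \emph{complete} balanced complex, whose set of facets is
$V_{[r]}$. For complexes with the same ridges as $\Sigma$, we obtain a bound on
Kalai's count in terms of degrees alone.

\begin{corollary}\label{cor:complete}
If $\Delta$ contains every ridge of $\Sigma$, then its spanning trees satisfy
\[
\sum_T|H_{r-2}(T)|^2\le
\prod_{i=1}^r n_i^{\prod_{j\ne i}(n_j-1)}\cdot
\prod_{\rho}\frac{\deg(\rho)}{n_{i(\rho)}}.
\]
\end{corollary}

\subsection*{Earlier work}
Ehrenborg and van Willigenburg~\cite{EvW} showed that a Ferrers graph has
$\frac1{mn}\prod_v\deg(v)$ spanning trees. Ehrenborg's conjecture that no
bipartite graph has more (see~\cite{Slone}) was settled by Ho~\cite{Ho}, who
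also identified the equality case. Cherkashin and Prozorov~\cite{CP} had shown
the conjecture to be equivalent to its vertex-weighted version.

In higher dimensions, Adin~\cite{Adin} proved that $\tau(\Sigma)$ is the first
product in Corollary~\ref{cor:complete}. Duval, Kook, Lee, and
Martin~\cite{DKLM}, confirming a conjecture of Aalipour and Duval, gave a
vertex-weighted product formula for \emph{color-shifted} complexes, in which
$S$ is an order ideal for some linear orders on the sets $V_i$. These are
exact enumerations for special complexes, and we know of no earlier matching
upper bound for $r\ge3$. Color-shifted complexes are the usual analogue of
Ferrers graphs, but for $r\ge3$ they are only some of the equality cases
(Example~\ref{ex:running}).

When every $n_i$ is $2$, Lawrence~\cite{Lawrence} showed that the totally
asymmetric sets are his \emph{lopsided} sets, also known as \emph{ample} sets.
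Chepoi and Maat~\cite{CM} have extended the theory of ample sets to arbitrary
Cartesian products. The determinant of Lemma~\ref{lem:binary} is a special case
of the Varchenko determinants factored by Hochst\"attler, Keip, and
Knauer~\cite{HKK}; we evaluate it directly.

\subsection*{Outline of the proof}
In Section~\ref{sec:reduction} we bound the ratio of the two sides of
inequality~\eqref{eq:main} by a limit of ratios $R(S;z)$ of principal minors.
In Section~\ref{sec:projections} we remove one color at a time. Each step
produces a sum of orthogonal projections, one for each vertex link. The idea of
comparing such a sum with a degree sequence, by taking traces along a flag, is
Ho's~\cite{Ho}. Applying it to the complementary projections gives a
monotonicity principle: The ratio cannot decrease when a link is made complete.
This lets us pass from $S$ to its intersection with a cube at a controlled
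cost, which is the source of the optimal constant in~\eqref{eq:gap}.
Section~\ref{sec:proof} treats subsets of cubes and finishes the proof.
Section~\ref{sec:further} states the weighted form of the theorem and disproves
three natural strengthenings.

\section{Reduction to principal minors}\label{sec:reduction}

Give each vertex $v$ a weight $z_v>0$, and for a set $\sigma$ of vertices write
$z^\sigma=\prod_{v\in\sigma}z_v$ and $z(\sigma)=\sum_{v\in\sigma}z_v$. The
weighted versions of $\tau$ and $D$ are
\[
\tau(\Gamma;z)=\sum_T\mu(T)^2\prod_{\sigma\in T,\ \dim\sigma=d}z^\sigma,
\qquad
D(\Delta;z)=\prod_{\sigma\in\Delta\setminus S}z^\sigma\cdot\prod_\rho z(N(\rho)).
\]
We write $J$ for an all-ones matrix, and $A[I]$ for the principal submatrix of
$A$ indexed by $I$. Define
\[
A_i=J+\diag(1/z_v:v\in V_i),\qquad K=A_1\otimes\dots\otimes A_r,
\]
so that $\det A_i[N]=(1+z(N))/z^N$ for $N\subseteq V_i$. Our main object is
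the ratio
\begin{equation}\label{eq:R}
R(S;z)=\frac{\det K[S]}{\prod_\rho\det A_{i(\rho)}[N(\rho)]}>0.
\end{equation}
We put $R=1$ if $S=\emptyset$ or $r=0$. Permuting the colors or discarding
unused vertices does not change $R$.

To relate $R$ to trees, we begin with a standard form of the matrix-tree
theorem; compare~\cite{DKM,Lyons}.

\begin{lemma}\label{lem:trees}
Let $\Gamma$ be a $d$-dimensional complex with $H_{d-1}(\Gamma)$ finite, and let
the columns of $W$ be a basis of the lattice $H_d(\Gamma)$ of integer
$d$-cycles. For numbers $x_\sigma$ indexed by the $d$-faces,
\[
\det\bigl(W^\top\diag(x_\sigma)W\bigr)=\sum_T\mu(T)^2\prod_{\sigma\notin T}x_\sigma.
\]
\end{lemma}

\begin{proof}
Let $T$ be obtained from $\Gamma$ by deleting a set $I$ of $d$-faces. The pair
$(\Gamma,T)$ gives the exact sequence
\begin{equation}\label{eq:pair}
0\to H_d(T)\to H_d(\Gamma)\to\ZZ^I\to H_{d-1}(T)\to H_{d-1}(\Gamma)\to0.
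\end{equation}
The matrix of the map into $\ZZ^I$ consists of the rows of $W$ indexed by $I$.
Hence $T$ is a spanning tree exactly when this matrix is square and
nonsingular, and then its determinant is $\pm\mu(T)$. Now apply the
Cauchy--Binet formula.
\end{proof}

Call $\Delta$ \emph{admissible} if $H_{|C|-2}(\Delta_C;\RR)=0$ for every
$C\subseteq[r]$. If $\Delta$ is not admissible, then some $\Delta_C$ has no
spanning tree, and the left side of inequality~\eqref{eq:main} is zero.

Let $\mathcal E=\bigoplus_{C\subseteq[r]}\RR^{V_C}$, with its standard
orthonormal basis $(e_\sigma)$. For a function $f$ on $V_{[r]}$, the
\emph{marginal} $\pi_Cf\in\RR^{V_C}$ is obtained by summing over the
coordinates outside $C$. Orient every face by increasing color. The real
top-dimensional cycles of $\Delta_C$ are then the functions supported on $S_C$
whose marginals on all proper subsets of $C$ vanish. Denote this space by
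$Z_C(S)$, and put $Z(S)=\bigoplus_CZ_C(S)\subseteq\mathcal E$.

For $y\in V_r$, let $S^y=\{\rho\in V_{[r-1]}:\rho\cup\{y\}\in S\}$. When this
set is nonempty, it is the set of facets of the link $\Delta^y$ of $y$. Let
$C\subseteq[r-1]$, and write $c=|C|$ and $C^+=C\cup\{r\}$. The complex
$\Delta_{C^+}$ is obtained from $\Delta_C$ by attaching a cone over each
$\Delta^y_C$, so there is an exact sequence
\begin{multline}\label{eq:links}
0\to Z_{C^+}(S)\to\bigoplus_yZ_C(S^y)\xrightarrow{\ \mathrm{sum}\ }Z_C(S)\\
\to H_{c-1}(\Delta_{C^+};\RR)\to\bigoplus_yH_{c-2}(\Delta^y_C;\RR)
\to H_{c-2}(\Delta_C;\RR),
\end{multline}
in which $y$ ranges over the vertices with $S^y\neq\emptyset$.

\begin{lemma}\label{lem:dimension}
If $\Delta$ is admissible, then $\dim Z(S)=|S|$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By the
sequence~\eqref{eq:links}, the links $\Delta^y$ are admissible, and
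$\dim Z_{C^+}(S)+\dim Z_C(S)=\sum_y\dim Z_C(S^y)$. Summing over
$C\subseteq[r-1]$ gives $\dim Z(S)=\sum_y|S^y|=|S|$.
\end{proof}

Let $\Lambda_z$ be the operator on $\mathcal E$ that multiplies $e_\sigma$ by
$(z^\sigma)^{-1/2}$, and define
\[
\phi_z(f)=\Lambda_z\sum_{C}\pi_Cf,\qquad U_S(z)=\phi_z(\RR^S).
\]
For $\alpha,\beta\in V_{[r]}$ we have
$\langle\phi_z(e_\alpha),\phi_z(e_\beta)\rangle
=\sum_{\sigma\subseteq\alpha\cap\beta}1/z^\sigma=K_{\alpha\beta}$.
Thus $K[S]$ is the Gram matrix of a basis of $U_S(z)$.

We now let the weights grow. Fix positive integers $w_1,\dots,w_r$, put
$w(C)=\sum_{i\in C}w_i$, and let $z_t$ assign the weight $t^{-2w_i}z_v$ to each
$v\in V_i$. The \emph{order} and the \emph{initial form} of a nonzero function
$f\in\RR^S$ are
\[
\ord f=\min\{w(C):\pi_Cf\ne0\},\qquad \ini f=\sum_{w(C)=\ord f}\pi_Cf.
\]
As $t\to0^+$ we have
\begin{equation}\label{eq:expansion}
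\phi_{z_t}(f)=\Lambda_z\sum_Ct^{w(C)}\pi_Cf
=t^{\ord f}\bigl(\Lambda_z\ini f+O(t)\bigr).
\end{equation}
Let $\In_w(S)$ be the span of all initial forms; this is a version of the least
space of de Boor and Ron~\cite{dBR}. Since $w(C')<w(C)$ whenever
$C'\subsetneq C$, we have $\In_w(S)\subseteq Z(S)$.

\begin{lemma}\label{lem:limit}
The lattice $\ZZ^S$ has a basis $(f_k)$ whose initial forms $u_k=\ini f_k$ are
a basis of $\In_w(S)$. As $t\to0^+$, the orthogonal projection onto $U_S(z_t)$
tends to the one onto $\Lambda_z\In_w(S)$, and for the weights $z_t$ we have
\[
\det K[S]=t^{2\sum_k\ord f_k}
\Bigl(\det\bigl(\langle\Lambda_zu_k,\Lambda_zu_l\rangle\bigr)_{k,l}+O(t)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_p\subseteq\RR^S$ be the subspace defined by the integer
equations $\pi_Cf=0$ for $w(C)<p$. The lattices $\mathcal F_p\cap\ZZ^S$ form a
flag with free successive quotients, so $\ZZ^S$ has a basis that contains a
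basis of each of them. On $\mathcal F_p$, the map
$f\mapsto\sum_{w(C)=p}\pi_Cf$ has kernel $\mathcal F_{p+1}$, and the images for
different $p$ are orthogonal. This proves the first assertion. The vectors
$\phi_{z_t}(f_k)$ span $U_S(z_t)$, and their Gram determinant is $\det K[S]$
because the change of basis is unimodular. The other assertions therefore
follow from equation~\eqref{eq:expansion}.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $\Delta$ is admissible, then there is a positive integer $\iota$,
independent of $z$, such that
\[
\lim_{s\to\infty}R(S;sz)=\iota^2\,\frac{\prod_C\tau(\Delta_C;z)}{D(\Delta;z)}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:limit} with all $w_i=1$ and $s=t^{-2}$. By
Lemma~\ref{lem:dimension}, the $|S|$ integer vectors $u_k$ are a basis of
$Z(S)$. They generate a sublattice of some finite index $\iota$ in the lattice
of integer points of $Z(S)$. Lemma~\ref{lem:trees}, applied to each $\Delta_C$
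with $x_\sigma=1/z^\sigma$, gives
\[
\det\bigl(\langle\Lambda_zu_k,\Lambda_zu_l\rangle\bigr)_{k,l}
=\iota^2\prod_C\tau(\Delta_C;z)\Big/\prod_{\sigma\in\Delta}z^\sigma.
\]
The complexes $\Delta_{[r]\setminus\{i\}}$ are also admissible, so
Lemma~\ref{lem:dimension} yields
\[
\sum_k\ord f_k=\sum_C|C|\dim Z_C(S)
=\sum_{i=1}^r\bigl(|S|-|S_{[r]\setminus\{i\}}|\bigr)=\sum_\rho(\deg(\rho)-1).
\]
Finally, the denominator of $R(S;sz)$ is
\[
\prod_\rho t^{2(\deg(\rho)-1)}\bigl(t^2+z(N(\rho))\bigr)
\Big/\prod_{\alpha\in S}z^\alpha.
\]
The powers of $t$ cancel, and the formula follows.
\end{proof}

\begin{example}\label{ex:running}
Let $r=3$ and $S=\{000,100,110,111\}$, so that $\Delta$ is a strip of four
triangles. Each color has two vertices, and $\Delta$ and the three graphs
$\Delta_{\{i,j\}}$ are trees. Three ridges have degree $2$ and the others have
degree $1$, so both sides of inequality~\eqref{eq:main} equal $8$. This complex
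is not color-shifted: Every element of $S$ is at Hamming distance $2$ from
another one, yet $S$ contains no square.

Next let $(n_1,n_2,n_3)=(3,2,2)$, and delete two disjoint facets from $\Sigma$.
The result is its own unique spanning tree. The two sides of
inequality~\eqref{eq:main} are
$1\cdot(12\cdot12\cdot4)\cdot(3\cdot2\cdot2)=6912$ and
$36\cdot16\cdot16=9216$. Their ratio is $\frac34$, the factor in
inequality~\eqref{eq:gap}.
\end{example}

\section{Projections attached to links}\label{sec:projections}

\begin{definition}
A \emph{monotone family} on a finite set $\Omega$ consists of subspaces $U_I$
$(I\subseteq\Omega)$ of a Euclidean space such that $\dim U_I=|I|$, and
$U_I\subseteq U_T$ whenever $I\subseteq T$.
\end{definition}

For such a family, let $Q_I$ be the orthogonal projection of $U_\Omega$ onto
$U_I$. Given sets $T_1,\dots,T_n\subseteq\Omega$ and weights
$z_1,\dots,z_n\ge0$, define
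\begin{equation}\label{eq:g}
M=\sum_jz_jQ_{T_j},\qquad a_\rho=\sum_{j:\,\rho\in T_j}z_j,\qquad
g=\frac{\det(\Id+M)}{\prod_{\rho\in\Omega}(1+a_\rho)}.
\end{equation}

\begin{lemma}\label{lem:recursion}
Take the family $U_I(z)$ on $\Omega=V_{[r-1]}$, formed with the first $r-1$
colors, and take the sets $S^y$ with weights $z_y$ $(y\in V_r)$. Then
\[
R(S;z)=g\prod_{y\in V_r}R(S^y;z).
\]
\end{lemma}

\begin{proof}
Let $W_y$ have the columns $\phi_z(e_\rho)$ for $\rho\in S^y$, let
$G_y=W_y^\top W_y$, and let $W$ consist of the blocks $W_y$ side by side. The
form of $A_r$ gives $K[S]=W^\top W+\bigoplus_yz_y^{-1}G_y$. Since
$W_yG_y^{-1}W_y^\top$ is the projection onto $U_{S^y}(z)$, the identity
$\det(\Id+XY)=\det(\Id+YX)$ yields
\[
\det K[S]=\det(\Id+M)\prod_yz_y^{-|S^y|}\det G_y.
\]
In the denominator of~\eqref{eq:R}, the ridges containing $y$ contribute the
denominator of $R(S^y;z)$, while the ridges missing color $r$ contribute
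$\prod_{\rho\in\Omega}(1+a_\rho)\prod_yz_y^{-|S^y|}$.
\end{proof}

The next three lemmas hold for every monotone family. As in~\cite{Ho}, we call
$\varepsilon(I,T)=\tr(Q_IQ_T)-|I\cap T|$ the \emph{overlap defect}. The
operators $P=Q_I-Q_{I\cap T}$ and $P'=Q_T-Q_{I\cap T}$ are orthogonal
projections that annihilate $U_{I\cap T}$. Therefore, in the Frobenius norm,
\begin{equation}\label{eq:defect}
\varepsilon(I,T)=\tr(PP')=\|PP'\|^2=\|Q_IQ_T-Q_{I\cap T}\|^2\ge0.
\end{equation}
In particular, $Q_I$ and $Q_T$ commute if $\varepsilon(I,T)=0$. The following
lemma is an abstract form of the argument in~\cite[Sections~4 and~5]{Ho}.

\begin{lemma}\label{lem:trace}
Use the notation of equation~\eqref{eq:g}.
\begin{enumerate}
\item[\textup{(a)}] If $\psi$ is convex, nondecreasing, and differentiable on
$[0,\sum_jz_j]$, then $\tr(Q_I\psi(M))\ge\sum_{\rho\in I}\psi(a_\rho)$ for every
$I\subseteq\Omega$.
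\item[\textup{(b)}] If $\varepsilon(T_j,T_l)=0$ for all $j\neq l$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label the elements of $I$ as $1,\dots,p$ with $a_1\ge\dots\ge a_p$. Choose
orthonormal vectors $h_1,\dots,h_p$ such that the first $k$ of them span
$U_{[k]}$, and put $d_k=\langle h_k,Mh_k\rangle$. By
equation~\eqref{eq:defect},
\[
\delta_k:=\sum_{l\le k}(d_l-a_l)=\sum_jz_j\,\varepsilon([k],T_j)\ge0.
\]
Summation by parts gives
\[
\sum_{k}\psi'(a_k)(d_k-a_k)
=\psi'(a_p)\delta_p+\sum_{k<p}\bigl(\psi'(a_k)-\psi'(a_{k+1})\bigr)\delta_k\ge0.
\]
Using Jensen's inequality and then the tangent lines of $\psi$, we obtain
\[
\tr(Q_I\psi(M))=\sum_k\langle h_k,\psi(M)h_k\rangle
\ge\sum_k\psi(d_k)\ge\sum_k\psi(a_k).
\]

(b) The hypothesis gives $\tr M^2=\sum_\rho a_\rho^2$. For $I=\Omega$ and
$\psi(x)=x^2$, the computation above shows that
\[
\tr M^2=\sum_k\|Mh_k\|^2\ge\sum_kd_k^2\ge\sum_ka_k^2+\sum_k(d_k-a_k)^2.
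\]
Hence $Mh_k=a_kh_k$ for every $k$, and $g=1$.
\end{proof}

From here on the weights $z_j$ are positive.

\begin{lemma}\label{lem:fill}
Replacing one of the sets $T_j$ by $\Omega$ does not decrease $g$.
Consequently, $g\le1$.
\end{lemma}

\begin{proof}
We may take $j=1$. The orthogonal complements
$\bar U_I=U_{\Omega\setminus I}^\perp$ in $U_\Omega$ form another monotone
family, in which the set $\bar T_j=\Omega\setminus T_j$ has the projection
$\bar Q_j=\Id-Q_{T_j}$. For $0\le x\le z_1$, let $\bar M(x)$ and
$\bar a_\rho(x)$ be given by equation~\eqref{eq:g} for the sets $\bar T_j$ and
the weights $x,z_2,\dots,z_n$. Put $b=1+\sum_jz_j$ and
\[
\gamma(x)=\frac{\det(b\,\Id-\bar M(x))}{\prod_\rho(b-\bar a_\rho(x))}.
\]
Then $\gamma(z_1)=g$, and $\gamma(0)$ is the value of $g$ after the
replacement. Moreover,
\[
\frac{d}{dx}\log\gamma(x)=-\tr\bigl(\bar Q_1(b\,\Id-\bar M(x))^{-1}\bigr)
+\sum_{\rho\in\bar T_1}\frac1{b-\bar a_\rho(x)}\le0,
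\]
by Lemma~\ref{lem:trace}(a) with $\psi(u)=1/(b-u)$. This proves the first
assertion. Once all the sets have been replaced by $\Omega$, we have $g=1$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $n\ge2$, and let $g_{12}$ be the value of $g$ for the sets
$T_1,T_2$ and weights $z_1,z_2$ alone. Put $P_j=Q_{T_j}-Q_{T_1\cap T_2}$ for
$j=1,2$, and
\[
\kappa(u)=\frac{z_1z_2}{(u+z_1)(u+z_2)},\qquad
\theta=\frac{\kappa(1+z_3+\dots+z_n)}{\kappa(1)}\in(0,1].
\]
Then $g_{12}=\det(\Id-\kappa(1)P_1P_2P_1)$ and $g\le1-\theta+\theta g_{12}$. In
particular, $g_{12}=1$ if and only if $\varepsilon(T_1,T_2)=0$.
\end{lemma}

\begin{proof}
We claim that, for every $u>0$,
\begin{equation}\label{eq:two}
\frac{\det(u\,\Id+z_1Q_{T_1}+z_2Q_{T_2})}
{\prod_\rho\bigl(u+z_1\one_{T_1}(\rho)+z_2\one_{T_2}(\rho)\bigr)}
=\det(\Id-\kappa(u)P_1P_2P_1).
\end{equation}
By homogeneity we may assume $u=1$. The subspace $U_{T_1\cap T_2}$ contributes
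the factor $(1+z_1+z_2)^{|T_1\cap T_2|}$ to the numerator. If we write
$P_j=X_jX_j^\top$ with $X_j^\top X_j=\Id$, the remaining factor is
\[
\det(\Id+z_1P_1+z_2P_2)=\det\begin{pmatrix}
(1+z_1)\Id&\sqrt{z_1z_2}\,X_1^\top X_2\\
\sqrt{z_1z_2}\,X_2^\top X_1&(1+z_2)\Id\end{pmatrix}.
\]
The diagonal blocks have sizes $|T_1\setminus T_2|$ and $|T_2\setminus T_1|$,
and a Schur complement gives equation~\eqref{eq:two}.

The left side of~\eqref{eq:two} is $g_{12}$ for $u=1$. For
$u=1+z_3+\dots+z_n$ it is at least $g$, by Lemma~\ref{lem:fill} applied to
$T_3,\dots,T_n$. Thus $g_{12}=p(1)$ and $g\le p(\theta)$, where
$p(x)=\prod_k(1-\lambda_kx)$ and the numbers $\lambda_k\in[0,1]$ are the
eigenvalues of $\kappa(1)P_1P_2P_1$. The polynomial $p$ is convex on $[0,1]$,
so $p(\theta)\le1-\theta+\theta p(1)$. The last assertion follows from
$\sum_k\lambda_k=\kappa(1)\,\varepsilon(T_1,T_2)$.
\end{proof}

\begin{corollary}\label{cor:R}
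We have $R(S;z)\le1$ for all $S$ and $z$. For every cube $B$ and every $s>0$,
\[
1-R(S;s\one)\ge\bigl(1-R(S\cap B;s\one)\bigr)
\prod_{i\in\dir B}\Bigl(\frac{1+s}{1+(n_i-1)s}\Bigr)^2.
\]
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:recursion} and~\ref{lem:fill}
by induction on $r$. Now let $S'$ consist of the elements of $S$ with last
coordinate in $B_r$, and omit the weights $s\one$ from the notation. If
$B_r=\{y\}$, then $R(S)\le R(S^y)=R(S')$. If $B_r=\{y,y'\}$, apply
Lemma~\ref{lem:two} with $T_1=S^y$ and $T_2=S^{y'}$ to obtain
\[
R(S)\le(1-\theta+\theta g_{12})R(S^y)R(S^{y'})\le1-\theta+\theta R(S'),
\qquad\theta=\Bigl(\frac{1+s}{1+(n_r-1)s}\Bigr)^2.
\]
Repeating this step for each of the other colors proves the inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first study subsets of a cube. By Lemma~\ref{lem:recursion}, a color with
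only one vertex can be dropped without changing $R$, so it suffices to consider
the cube $\{+,-\}^r$, with antipodal map $\alpha\mapsto-\alpha$.

\begin{lemma}\label{lem:obstruction}
If $\emptyset\ne S\subsetneq\{+,-\}^r$ and $S=-S$, then $R(S;s\one)\to0$ as
$s\to\infty$.
\end{lemma}

\begin{proof}
The set $S$ cannot be invariant under all the single-coordinate sign changes,
so after permuting the colors we have $S^+\ne S^-$. Also $S^-=-S^+$. Take all
$w_i=1$. A cycle on $\{+,-\}^C$ changes sign under each single-coordinate sign
change. Hence, if $f$ is supported on $S^+$, the function $\rho\mapsto f(-\rho)$
has initial form $(-1)^{\ord f}\ini f$. It follows that
$\In_w(S^+)=\In_w(S^-)$.

By Lemma~\ref{lem:limit}, the projections of Lemma~\ref{lem:two} satisfy
$P_1-P_2=Q_{S^+}-Q_{S^-}\to0$. Moreover $P_1\neq0$, since $S^+$ and $S^-$ are
distinct sets of the same size. So the largest eigenvalue of $P_1P_2P_1$ tends
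to $1$, as does $\kappa(1)=s^2/(1+s)^2$. Therefore $R(S;s\one)\le g_{12}\to0$.
\end{proof}

\begin{lemma}\label{lem:binary}
If $S\subseteq\{+,-\}^r$ is totally asymmetric, then $R(S;z)=1$.
\end{lemma}

\begin{proof}
Rescaling a row of $A_i$ and the corresponding column multiplies the numerator
and the denominator of~\eqref{eq:R} by the same number. We may thus replace
$A_i$ by $\bigl(\begin{smallmatrix}1&q_i\\q_i&1\end{smallmatrix}\bigr)$, where
$0<q_i<1$. For each cube $B\subseteq S$, let $X_B$ be the $S\times S$ matrix
that equals $\bigotimes_{i\in\dir B}(A_i^{-1}-\Id)$ on $B\times B$ and is zero
elsewhere; an empty tensor product is $1$. We show that the symmetric matrix
$X=\sum_BX_B$ is the inverse of $K[S]$.

Let $[\alpha,\beta]$ be the smallest cube containing $\alpha$ and $\beta$. For
$\alpha\in S$ and $\beta\in B$ we have
\[
(K[S]X_B)_{\alpha\beta}=\prod_{i\in\dir B}(\Id-A_i)_{\alpha_i\beta_i}
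\prod_{i\notin\dir B}(A_i)_{\alpha_i\beta_i}.
\]
This equals $(-1)^{|\dir B|}K_{\alpha\beta}$ if $B\subseteq[\alpha,\beta]$, and
zero otherwise. Hence, for $\alpha,\beta\in S$,
\[
(K[S]X)_{\alpha\beta}=\chi(\alpha,\beta)K_{\alpha\beta},\qquad
\chi(\alpha,\beta)=\sum_{B:\ \beta\in B\subseteq S\cap[\alpha,\beta]}(-1)^{|\dir B|}.
\]
Clearly $\chi(\alpha,\alpha)=1$. We prove by induction on $r$ that
$\chi(\alpha,\beta)=0$ for $\alpha\ne\beta$. If $\beta\neq-\alpha$, this is the
induction hypothesis for the subset $S\cap[\alpha,\beta]$ of the cube
$[\alpha,\beta]$. Put $c(\alpha)=\chi(\alpha,-\alpha)$ if $-\alpha\in S$, and
$c(\alpha)=0$ otherwise. Then
\[
\bigl(K[S]XK[S]-K[S]\bigr)_{\alpha\beta}
=q_1\cdots q_r\,c(\alpha)K_{-\alpha,\beta}.
\]
The matrix on the left is symmetric, and
$K_{-\alpha,\beta}=K_{-\beta,\alpha}>0$, so $c$ is constant on $S$. If $c\ne0$,
then $S=-S$, and total asymmetry forces $S$ to be the whole cube. In that case,
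however, $c=\sum_{C\subseteq[r]}(-1)^{|C|}=0$. Thus $c=0$, and $X=K[S]^{-1}$ for
all $q\in(0,1)^r$.

Writing $\partial_i=\partial/\partial q_i$, we now have
$\partial_i\log\det K[S]=\sum_B\tr(X_B\,\partial_iK[S])$. The term of $B$ is
zero if $i\notin\dir B$, and otherwise it is
\[
\tr\bigl((A_i^{-1}-\Id)\,\partial_iA_i\bigr)
\prod_{j\in\dir B\setminus\{i\}}\tr(\Id-A_j).
\]
This vanishes unless $\dir B=\{i\}$, in which case it equals
$\partial_i\log\det A_i$. The cubes $B\subseteq S$ with $\dir B=\{i\}$
correspond to the ridges of degree $2$ that miss color $i$. The
ratio~\eqref{eq:R} is therefore independent of $q$, and it tends to $1$ as
$q\to0$.
\end{proof}

\begin{proposition}\label{prop:asymmetric}
If $\Delta$ is totally asymmetric, then $R(S;z)=1$ for all $z$, and $\Delta$ is
admissible.
\end{proposition}

\begin{proof}
Total asymmetry is inherited by links, and it is preserved when we delete a
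vertex together with the facets containing it. For distinct $y,y'\in V_r$, let
$S'$ consist of the facets containing $y$ or $y'$. We have
$R(S';z)=g_{12}R(S^y;z)R(S^{y'};z)$, and each factor is at most $1$. So by
Lemma~\ref{lem:two},
\begin{equation}\label{eq:pairs}
R(S';z)=1\quad\text{implies}\quad R(S^y;z)=1\ \text{ and }\
\varepsilon(S^y,S^{y'})=0.
\end{equation}

We prove that $R(S;z)=1$ by induction on $\sum_in_i$. If all $n_i\le2$, we use
Lemma~\ref{lem:binary}. Otherwise we may assume $n_r\ge3$. The induction
hypothesis then gives $R(S';z)=1$ for every pair $y,y'$, and $R(S;z)=1$ follows
from~\eqref{eq:pairs} and Lemmas~\ref{lem:recursion} and~\ref{lem:trace}(b).
Applying this result to the sets $S'$, we also see from~\eqref{eq:pairs}
and~\eqref{eq:defect} that the projections onto the spaces $U_{S^y}(z)$ commute
for every $z$.

We prove admissibility by induction on $r$. By the symmetry between the colors,
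it suffices to show that $H_{c-1}(\Delta_{C^+};\RR)=0$ in the
sequence~\eqref{eq:links}. The links are admissible by induction, so we need
only show that the sum map is onto. Let $0\ne u\in Z_C(S)$, and choose a
function $f$ supported on $S_{[r-1]}=\bigcup_yS^y$ with $\pi_Cf=u$. Work with
the first $r-1$ colors, take $z=\one$, and put $w_i=1$ for $i\in C$ and $w_i=r$
for $i\notin C$. Then $\ini f=u$.

Let $Q_y(t)$ be the projection onto $U_{S^y}(z_t)$. These projections commute,
and $\phi_{z_t}(f)$ lies in the sum of their images, so
\[
\prod_y\bigl(\Id-Q_y(t)\bigr)\,\phi_{z_t}(f)=0.
\]
Divide by $t^{|C|}$ and let $t\to0$. Equation~\eqref{eq:expansion} and
Lemma~\ref{lem:limit} give $\prod_y(\Id-Q_y(0))u=0$, where $Q_y(0)$ is the
projection onto $\In_w(S^y)\subseteq Z(S^y)$. Expanding the product shows that
$u\in\sum_yZ(S^y)$, and taking components in $\RR^{V_C}$ gives
$u\in\sum_yZ_C(S^y)$.
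\end{proof}

For the sharpness assertion we need the following known determinantal formula;
see~\cite{Lyons}. Put $S^c=V_{[r]}\setminus S$ and
$\Pi=\bigotimes_i(\Id-J/n_i)$.

\begin{lemma}\label{lem:complement}
If $\Delta$ contains every ridge of $\Sigma$, then its spanning trees satisfy
$\sum_T|H_{r-2}(T)|^2=\tau(\Sigma)\det\Pi[S^c]$.
\end{lemma}

\begin{proof}
The complex $\Sigma$ is a join of $r$ discrete sets, so $H_{r-2}(\Sigma)=0$,
and $\Pi$ is the orthogonal projection onto its top-dimensional cycle space.
Thus $\Pi=W(W^\top W)^{-1}W^\top$, with $W$ as in Lemma~\ref{lem:trees}, and
\[
\det\bigl(W^\top(\Id+x\diag(\one_{S^c}))W\bigr)
=\tau(\Sigma)\det(\Id+x\,\Pi[S^c]).
\]
Compare the coefficients of $x^{|S^c|}$, using Lemma~\ref{lem:trees} on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the assertions in turn.

\smallskip\noindent\emph{The inequalities.}
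We may assume that $\Delta$ is admissible. By
Proposition~\ref{prop:reduction},
\[
\prod_C\tau(\Delta_C)\le D(\Delta)\lim_{s\to\infty}R(S;s\one).
\]
The limit is at most $1$ by Corollary~\ref{cor:R}. If $B$ is an obstruction,
then $R(S\cap B;s\one)\to0$ by Lemma~\ref{lem:obstruction}, and the same
corollary bounds the limit by $1-\prod_{i\in\dir B}(n_i-1)^{-2}$. This proves
inequalities~\eqref{eq:main} and~\eqref{eq:gap}, and it shows that equality
in~\eqref{eq:main} forces total asymmetry.

\smallskip\noindent\emph{Totally asymmetric complexes attain equality.}
For such a complex, Propositions~\ref{prop:reduction}
and~\ref{prop:asymmetric} give
$\iota^2\prod_C\tau(\Delta_C;z)=D(\Delta;z)$ for all positive $z$. This is then
an identity between polynomials with integer coefficients. The
lexicographically leading coefficient of $D(\Delta;z)$ is $1$, so $\iota=1$.
Now set $z=\one$.

\smallskip\noindent\emph{The gap is optimal.}
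Let $r\ge2$ and $S^c=\{\alpha,\beta\}$, with $\alpha\cap\beta=\emptyset$. The
cube $[\alpha,\beta]$ is an obstruction with $r$ directions. If all $n_i=2$,
the right side of~\eqref{eq:gap} is zero, and so is the left. Otherwise there
are cubes with $r$ directions that contain either one of $\alpha,\beta$ and not
the other. Each such cube supports a cycle with coefficients $\pm1$, so
$H_{r-2}(\Delta)=0$ by the sequence~\eqref{eq:pair} for the pair
$(\Sigma,\Delta)$. Lemma~\ref{lem:complement} and a count of degrees give
\[
\frac{\tau(\Delta)}{\tau(\Sigma)}
=\prod_i\Bigl(1-\frac1{n_i}\Bigr)^2-\prod_i\frac1{n_i^2},
\qquad
\frac{D(\Delta)}{D(\Sigma)}=\prod_i\Bigl(1-\frac1{n_i}\Bigr)^2.
\]
We have $\Delta_C=\Sigma_C$ for $C\ne[r]$, and $\Sigma$ attains equality
in~\eqref{eq:main}. Dividing the two expressions therefore gives equality
in~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
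Give every vertex the weight $1/t$. Then $tA_i^{-1}=\Id-J/(n_i+t)$, so
$t^rK^{-1}\to\Pi$ as $t\to0$. We have $\det K=\prod_\rho\det A_{i(\rho)}$ and
$\det A_i[N]=t^{|N|-1}(t+|N|)$. Jacobi's identity for complementary minors
gives
\[
\det\bigl((t^rK^{-1})[S^c]\bigr)=t^{r|S^c|}\frac{\det K[S]}{\det K}
=R(S;t^{-1}\one)\prod_\rho\frac{t+\deg(\rho)}{t+n_{i(\rho)}}.
\]
Since $R\le1$, letting $t\to0$ shows that
$\det\Pi[S^c]\le\prod_\rho\deg(\rho)/n_{i(\rho)}$. Combine this with
Lemma~\ref{lem:complement} and Adin's formula
$\tau(\Sigma)=\prod_in_i^{\prod_{j\ne i}(n_j-1)}$ from~\cite{Adin}.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{A weighted form}
The proof of inequality~\eqref{eq:main} works for arbitrary weights, and the
equality case was obtained as a polynomial identity. We have therefore proved
the following statement, whose inequality for $r=2$ is the polynomial form of the
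Ferrers bound~\cite{CP,Ho}.

\begin{corollary}\label{cor:weighted}
Every pure balanced complex satisfies
$\prod_C\tau(\Delta_C;z)\le D(\Delta;z)$ for all nonnegative weights. The two
sides are equal as polynomials if and only if $\Delta$ is totally asymmetric.
\end{corollary}

A color-shifted complex is totally asymmetric. Indeed, a nonempty set $S\cap B$
contains the least element of $B$; if it is antipodally invariant, it contains
the greatest element, and hence all of $B$. The complexes $\Delta_C$ are again
color-shifted, so M\"obius inversion gives
\begin{equation}\label{eq:shifted}
\tau(\Delta;z)=\prod_{\emptyset\neq C\subseteq[r]}D(\Delta_C;z)^{(-1)^{r-|C|}}.
\end{equation}
This is another derivation of the product enumeration in~\cite{DKLM}.

\subsection{Two variants that fail}
For $r=2$ and $z=\one$, the right side of equation~\eqref{eq:shifted} is the
Ferrers bound. For $r=3$ it need not bound $\tau(\Delta)$. Divide each face of
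an octahedron into $k^2$ congruent triangles. The resulting sphere has
$8k^2$ triangles, $12k^2$ edges, six vertices of degree $4$, and $4k^2-4$
vertices of degree $6$. It is balanced, as is every triangulated $2$-sphere
with even degrees. Its tree number is $8k^2$, while the right side
of~\eqref{eq:shifted} is $2^{12k^2}n_1n_2n_3/(4^6\,9^{4k^2-4})$, which tends to
zero as $k\to\infty$.

Nor can the denominator of $\mu(T)$ in equation~\eqref{eq:tau} be dropped from
Theorem~\ref{thm:main}. Let $\Gamma$ be the barycentric subdivision of the
six-vertex projective plane. It has $60$ facets, each $\Gamma_C$ has real
homology only in its top dimension, and the direct sum of the top integral
cohomology groups of the complexes $\Gamma_C$ is $\ZZ^{60}\oplus\ZZ/2$. The
join $\Delta$ of $p$ copies of $\Gamma$ is therefore admissible, with $3p$
colors, and its corresponding direct sum is
$(\ZZ^{60}\oplus\ZZ/2)^{\otimes p}$. By universal coefficients,
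$\prod_C|H_{|C|-2}(\Delta_C)|=2^{61^p-60^p}$. Without the denominators, the
left side of~\eqref{eq:main} would be at least $4^{61^p-60^p}$, which exceeds
$D(\Delta)=2^{3p\cdot60^p/2}$ for large $p$.

\subsection{General Kronecker products}
The ratio~\eqref{eq:R} makes sense for arbitrary positive definite matrices
$A_i$. Our proof that it is at most $1$ remains valid when $A_1$ is arbitrary,
because Lemma~\ref{lem:recursion} uses the special form of the last factor
only. It is natural to ask whether all the factors can be arbitrary. They
cannot, even at the cost of a constant. The construction uses repeated squaring
with a straightedge, a device familiar from Goodman, Pollack, and
Sturmfels~\cite{GPS}.

\begin{proposition}
For $r=2$, the ratio~\eqref{eq:R} is unbounded as $S$ ranges over bipartite
graphs and $A_1,A_2$ range over positive definite matrices.
\end{proposition}

\begin{proof}
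We build a list of points and lines in the real projective plane, with affine
coordinates $X,Y$ and with repetitions allowed. It starts with the four corners
and four side lines of the unit square. Each later entry is the intersection of
two earlier lines or the line through two earlier points, called its
\emph{parents}. First add the two diagonals, the point $(\frac12,\frac12)$, and
the points at infinity of the two axes. Given a point $(x,x)$, add in turn
\[
X=x,\quad Y=x,\quad(1,x),\quad Y=xX,\quad(x,x^2),\quad Y=x^2,\quad(x^2,x^2).
\]
After $k$ rounds starting from $x=\frac12$, the list has $\nu=13+7k$ entries.
Represent them by unit vectors in $\RR^3$, so that incidence is orthogonality.
The parents in each step are distinct for every $x\in[0,\frac12]$, so by
compactness the area that they span is bounded below by a positive absolute
constant. The last point $p_*$ and the side $\ell_*$ given by $Y=0$ satisfy
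$0<\eta:=|\langle p_*,\ell_*\rangle|\le2^{-2^k}$.

Let $V_1$ and $V_2$ index the points and the lines of the list. Let $S$ consist
of the eight corner--side incidences, the pairs formed by an entry and one of
its parents, and the pair $(p_*,\ell_*)$; thus $|S|=2\nu-7$. Let $A_i$ be the
Gram matrix of the vectors of $V_i$, plus $\eta^2\,\Id$.

If an entry $u$ has degree $d$, then $d\ge2$ and
$\sum_{v\in N(u)}\langle u,v\rangle^2\le\eta^2$. So all but the two largest
eigenvalues of the Gram matrix of $N(u)$ are at most $\eta^2$, and the
corresponding minor is at most $(d+1)^2(2\eta^2)^{d-2}\le8^d\eta^{2(d-2)}$. The
numbers $d-2$ sum to $2|S|-2\nu=|S|-7$. The denominator of~\eqref{eq:R} is thus
at most $8^{2|S|}\eta^{2(|S|-7)}$.

For $\xi\in\RR^S$, put $\Xi=\sum_{(p,\ell)\in S}\xi_{p\ell}\,p\ell^\top$ and
$m_u=\sum_{v\in N(u)}\xi_{uv}v$. Expanding $A_1\otimes A_2$ gives
\[
\xi^\top K[S]\xi\ge\|\Xi\|^2+\eta^2\sum_u\|m_u\|^2\ge\|L\xi\|^2,
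\]
where $L\xi$ lists the following $|S|$ linear forms: eight orthonormal
coordinates of the traceless part of $\Xi$; for each later entry $u$, two
orthonormal coordinates of the projection of $\eta m_u$ onto the plane spanned
by its parents; and $\tr\Xi/\sqrt3=\pm\eta\,\xi_{p_*\ell_*}/\sqrt3$. In the
order of construction, with $(p_*,\ell_*)$ last, the matrix $L$ is block
triangular with blocks of sizes $8,2,\dots,2,1$. The first block is a fixed
nonsingular matrix. Indeed, if a $3\times3$ matrix $\Theta$ satisfies
$\ell^\top\Theta p=0$ for all eight corner--side incidences, then the four
corners are eigenvectors of $\Theta$, so $\Theta$ is scalar. Each $2\times2$
block has determinant $\pm\eta^2$ times the area spanned by the parents. Hence
$|\det L|\ge c^\nu\eta^{|S|-8}$ for an absolute constant $c>0$. Since
$\det K[S]\ge(\det L)^2$, the ratio~\eqref{eq:R} is at least
$c^{2\nu}8^{-2|S|}\eta^{-2}\ge2^{2^{k+1}-O(k)}$, which tends to infinity.
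\end{proof}

\end{document}
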